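# Park induction is complete for guarded fixpoint logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that guarded fixpoint logic and guarded negation fixpoint logic are completely axiomatized, over first-order logic, by the unfolding axiom and Park's induction principle. Induction is needed only for formulas of the logic in question. The result allows equality, constants and arbitrary alternation of fixpoints, and it extends to clique guards. The proof adapts the method by which Ghilardi and van Gool obtained monadic second order logic (MSO) as a model companion. A non-standard model is approximated by ω-expanded trees, and the MSO-definable sets of those trees are reflected back into the model.

## 1. Introduction

This paper determines which principles are needed to reason about fixpoints in guarded fragments of first-order logic. It turns out to be enough to unfold a fixpoint and to argue by induction on a formula of the same fragment. We first describe the problem and earlier work on it, and then state our results.

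**Fixpoints and induction.** The least fixpoint $P$ of a monotone operator $\psi$ satisfies $\psi(P)\subseteq P$, and $P\subseteq\theta$ whenever $\psi(\theta)\subseteq\theta$. The second property is *Park's induction principle*. In a formal system, $\theta$ ranges only over formulas. The axioms therefore also have *Henkin models*, in which $P$ is least merely among the definable pre-fixpoints.

For full least fixpoint logic these axioms are incomplete, since validity is not recursively enumerable. Kozen [17] proposed them for the modal $\mu$-calculus, and Walukiewicz [19] proved them complete there; see [18] for a recent reconstruction of his proof.

**Guarded logics.** The guarded fragment [2] carries the good behaviour of modal logic over to relations of arbitrary arity. Grädel and Walukiewicz [15] added fixpoints, obtaining *guarded fixpoint logic* μGF. Bárány, ten Cate and Segoufin [4] introduced the more expressive *guarded negation fixpoint logic* GNFP, which also contains all conjunctive queries.

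Both logics are decidable, but neither has the finite model property. For example, a sentence can say that every element has a successor and that no element has an infinite chain of predecessors. A Henkin model thus cannot in general be replaced by a finite one.

**Proof systems beyond the $\mu$-calculus.** The closest published results concern modal sublogics of μGF. Enqvist [9] axiomatized certain flat fixpoint logics with converse. Cyclic proof systems are known for the $\mu$-calculus with nominals [10] and with converse [1]. In a first-order setting, however, cyclic proofs can be stronger than induction [7]. Gheerbrant and ten Cate [11] used Henkin models to axiomatize monadic fixpoint logic on finite trees. To our knowledge, it has remained open whether Park induction is complete for μGF or for GNFP.

**Model companions and expanded trees.** Our method comes from Ghilardi and van Gool [12]. They use a completeness theorem and compactness to pass from an arbitrary temporal algebra to power set algebras of ω-expanded trees. On these trees, a theorem of Janin and Walukiewicz [16] translates MSO back into a modal language.

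In [12] this round trip serves to solve equations, and it yields a model companion. We use it to compare fixpoints. The true least fixpoint on the tree is MSO-definable, so it comes from a definable relation of the Henkin model, and Park induction applies to that relation.

**Main contributions of this paper.** Our **first contribution** is a reflection theorem (Theorem 3.6), which says that an algebra for the $\mu$-calculus with a symmetry condition contains every MSO-definable subset of its approximating trees. The difficulty is that an MSO formula may look above a node as well as below it.

Our **second contribution**, and the main result, is the completeness of Park induction for μGF and GNFP (Theorem 4.1). Derivations can be kept inside the fragment (Remark 2.4).

As a **third contribution**, we obtain the same result for the clique-guarded versions of both logics (Theorem 4.9).

The coding of guarded structures by trees follows [13, 6], and the splitting of conjunctive queries along a tree is a standard device for guarded negation [4]. The two deep results we import are Theorems 3.2 and 3.4.

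**Paper outline.** Section 2 presents the logics and their axioms. Section 3 proves the reflection theorem, Section 4 proves completeness, and Section 5 concludes. The more routine proofs are given in full in the appendix.

## 2. Guarded fixpoint logics with Park induction

We fix a finite signature $\tau$ of relation symbols and constants. Structures are non-empty. A *fact* is a tuple in one of the $\tau$-relations, and an element is *named* if it is the value of a constant.

**– The logics μGF and GNFP –**

**Definition 2.1** (Guarded relations). A finite set of elements is *guarded* if it has at most one unnamed element, or if all its unnamed elements occur in one fact. A tuple is guarded if its set of entries is. We write $G_n$ for the set of guarded $n$-tuples, and call its subsets *guarded relations*.

The two guarded relations of arity $0$ serve as truth values.

**Definition 2.2** (Syntax and semantics). Let $\bar e$ range over lists of variables and constants. A *guard* for $\varphi$ is an atom $R(\bar e)$ with $R\in\tau$, an equality, or $\top$, in which all free individual variables of $\varphi$ occur.

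Both logics contain $\top$, $\bot$, equalities, and atoms $R(\bar e)$ and $X(\bar e)$, where $X$ is a relation variable. Both are closed under $\wedge$ and $\vee$. Both contain $[\mu X\bar x.\psi](\bar e)$ whenever $\psi$ is a formula with free individual variables among $\bar x$ in which $X$ is positive. In addition, for $\alpha$ a guard for $\varphi$:

- μGF is closed under negation and under forming $\exists\bar y(\alpha\wedge\varphi)$;
- GNFP is closed under existential quantification and under forming $\alpha\wedge\neg\varphi$.

In the *standard semantics*, relation variables range over guarded relations, as in [4, 6]. The predicate $\mu X\bar x.\psi$ denotes the least guarded relation $S$ that contains every guarded tuple satisfying $\psi$ with $X:=S$.

From now on, $L$ is either of the two logics. The set $G_n$ is defined by a fixpoint-free $L$-formula $\mathrm{gd}(\bar x)$; see Appendix A.

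**– The axioms –**

We regard each predicate $P=\mu X\bar x.\psi$ without free relation variables as a new relation symbol. Formulas without free relation variables then become first-order formulas. Guardedness still refers to $\tau$ alone. We write $\psi[\theta]$ for the result of replacing each $X(\bar e)$ in $\psi$ by $\mathrm{gd}(\bar e)\wedge\theta(\bar e)$.

**Definition 2.3.** The first-order theory $\mathrm{Park}(L)$ consists of the sentences

$$\forall\bar x\,\big(\mathrm{gd}(\bar x)\wedge\psi[P]\to P(\bar x)\big),\tag{Fix}$$

$$\forall\bar x\,\big(\mathrm{gd}(\bar x)\wedge\psi[\theta]\to\theta(\bar x)\big)\;\to\;\forall\bar x\,\big(P(\bar x)\to\theta(\bar x)\big),\tag{Ind}$$

for every such $P$ and every $L$-formula $\theta$ whose only free variables are among $\bar x$. Its models are called *Henkin models*.

**Remark 2.4.** The negated premise of (Ind) is first-order equivalent to an $L$-sentence $\varepsilon$ (Appendix A). Both schemes can therefore be written as sequents of $L$-formulas, the second as $P(\bar e)\Rightarrow\theta(\bar e),\varepsilon$. By free-cut elimination [8], an $L$-sentence that follows from $\mathrm{Park}(L)$ has a sequent derivation containing only subformulas of $L$-formulas.

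**– Semantics via algebras of guarded relations –**

For a Henkin model $\mathfrak A$, let $\mathcal D_n$ consist of the relations $\{\bar d\in G_n:\mathfrak A\models\theta(\bar d)\}$, for $\theta$ in $L$. Put $\mathcal D=\bigcup_n\mathcal D_n$. It is convenient to replace formulas by terms that act on $\mathcal D$.

**Definition 2.5.** A *query* is an expression
$$q(\bar x)=\exists\bar y\,\big(Y_1(\bar z_1)\wedge\dots\wedge Y_m(\bar z_m)\big),$$
where the $\bar z_j$ are lists of variables from $\bar x\bar y$. For guarded relations $\bar S$, we write $q(\bar S)$ for the set of guarded tuples that satisfy $q$ with $\bar Y:=\bar S$. For GNFP we allow all queries, and for μGF only those with $m\le1$.

The *basic relations* are the $\tau$-relations, equality, and the singletons $\{c\}$ of constants. *Terms* are built from these and from relation variables by:

- the Boolean operations of $\mathcal P(G_n)$;
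- the allowed queries;
- forming $\mu X.t$, where $X$ is positive in $t$ and has the arity of $t$.

**Proposition 2.6.** *In a Henkin model, every term can be evaluated in $\mathcal D$, reading $\mu$ as the least pre-fixpoint in $\mathcal D$. For every $L$-sentence $\varphi$ there is a closed term of arity $0$ that has the truth value of $\varphi$, both in Henkin models and in the standard semantics.*

## 3. Reflecting monadic second order logic

This section is purely modal. We fix a finite set of actions with an involution $a\mapsto\bar a$, and use the ordinary $\mu$-calculus with modalities $\langle a\rangle$ and $[a]$. In a Kripke model, no connection is assumed between the relations for $a$ and $\bar a$.

### 3.1 Two theorems on the $\mu$-calculus

**Definition 3.1.** A *$\mu$-algebra* is a Boolean algebra with operations $\langle a\rangle$ that preserve finite joins, in which every formula has a value under every valuation. Here $\mu$ and $\nu$ are read as least pre-fixpoint and greatest post-fixpoint. The algebra is *symmetric* if $b\le[a]\langle\bar a\rangle b$ for all actions $a$ and elements $b$.

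**Theorem 3.2** (Walukiewicz [19]). *A formula valid in all Kripke models is provable in Kozen's system. Hence it has value $\top$ in every $\mu$-algebra, under every valuation.*

**Definition 3.3.** Let $s$ be a state of a Kripke model $M$. The *ω-expansion* of $(M,s)$ is the tree of all sequences
$$s\,(a_1,n_1,s_1)\cdots(a_\ell,n_\ell,s_\ell),\qquad n_i\in\omega,\quad s\xrightarrow{a_1}s_1\cdots\xrightarrow{a_\ell}s_\ell .$$
A node carries the letters of its last state, and has an $a$-edge to each of its extensions by a triple $(a,n,s')$.

The structure $U(M,s)$ is obtained by adding an $\bar a$-edge in the opposite direction to every $a$-edge of this tree.

**Theorem 3.4** (Janin and Walukiewicz [16, Lemma 12]). *For every MSO sentence $\Phi$ there is a $\mu$-calculus formula $\Phi^\vee$ such that, for all $(M,s)$, the ω-expansion of $(M,s)$ satisfies $\Phi$ iff $M,s\models\Phi^\vee$.*

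The reversed edges are definable, so the theorem also applies to MSO properties of $U(M,s)$ with its root distinguished.

### 3.2 The reflection theorem

Let $\mathbb B$ be a non-trivial symmetric $\mu$-algebra. Take a letter $p_b$ for each $b\in\mathbb B$, and let $\Lambda$ be the set of formulas that have value $\top$ under the valuation $p_b\mapsto b$.

**Definition 3.5.** A property of pointed Kripke models holds *eventually* if there is a finite $\Lambda_0\subseteq\Lambda$ such that $(M,s)$ has the property whenever $\Lambda_0$ is true at all states of $M$.

A finite conjunction of properties that hold eventually again holds eventually.

**Theorem 3.6** (Reflection).

1. *A property that holds eventually holds in some pointed model.*
2. *For every MSO formula $\Phi(v)$ there is $b\in\mathbb B$ such that, eventually, $\Phi$ defines in $U(M,s)$ the set of nodes labelled $p_b$.*

For the proof, fix a finite set of letters and a quantifier rank $r$. The *type* of a pointed structure is its MSO theory of rank $r$ in these letters. There are finitely many types. Write $\mathrm{tp}(s)$ for the type of $U(M,s)$ pointed at its root.

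Call $M$ *reversible* if, whenever $s'\xrightarrow{a}s$, there is $s\xrightarrow{\bar a}s''$ with $\mathrm{tp}(s'')=\mathrm{tp}(s')$. The next lemma says that, in this case, the part of the tree outside the subtree of a node adds no information.

**Lemma 3.7.** *If $M$ is reversible and the node $u$ of $U=U(M,s_0)$ has last state $s$, then $(U,u)$ has type $\mathrm{tp}(s)$.*

**Proof.** For pointed structures $K$ and $K'$, let $K\oplus K'$ be their disjoint union with an $\bar a$-edge from the point of $K$ to the point of $K'$, and an $a$-edge back. It is pointed as $K$ is. By the usual composition of Ehrenfeucht–Fraïssé strategies, its type depends only on the types of $K$ and $K'$.

We use induction on the depth of $u$. The case of the root is the definition of $\mathrm{tp}$. Let $u$ be an $a$-child of a node $v$ with last state $s'$, and let $U'$ be $U$ without the subtree of $u$. The node $v$ has infinitely many copies of that subtree, so $(U',v)\cong(U,v)$. By induction, $(U',v)$ has type $\mathrm{tp}(s')$.

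Choose $s''$ by reversibility. Then
$$(U,u)\cong U(M,s)\oplus(U',v)\qquad\text{and}\qquad U(M,s)\cong U(M,s)\oplus U(M,s'').$$
The second isomorphism holds because the root already has infinitely many $\bar a$-children with subtree $U(M,s'')$. The two right-hand sides have the same type. ∎

**Proof of Theorem 3.6.** (1) For finite $\Lambda_0\subseteq\Lambda$, the formula $\nu z.(\bigwedge\Lambda_0\wedge\bigwedge_a[a]z)$ has value $\top\ne\bot$ in $\mathbb B$. By Theorem 3.2, it is true at some state of a Kripke model. In the submodel generated by that state, $\Lambda_0$ is true everywhere.

(2) Use the letters and the rank of $\Phi$. By Theorem 3.4, for each type $\kappa$ there is a formula $\kappa^\vee$ that holds at $s$ iff $\mathrm{tp}(s)=\kappa$. Since $\mathbb B$ is symmetric, the finitely many formulas $\kappa^\vee\to[a]\langle\bar a\rangle\kappa^\vee$ lie in $\Lambda$. So $M$ is eventually reversible.

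Let $\xi$ be the disjunction of the $\kappa^\vee$ with $\Phi\in\kappa$, and let $b$ be its value in $\mathbb B$. Then $\xi\leftrightarrow p_b$ lies in $\Lambda$, and Lemma 3.7 gives the claim. ∎

## 4. Completeness

We will prove the following theorem.

**Theorem 4.1.** *Let $L$ be μGF or GNFP. An $L$-sentence is valid in the standard semantics iff it is derivable in first-order logic from $\mathrm{Park}(L)$.*

Soundness is clear. Sentences of $L$ are closed under negation, so by Gödel's completeness theorem it suffices to show that a sentence true in a Henkin model has a standard model.

For the rest of this section, we fix a Henkin model $\mathfrak A$, a sentence true in it, and the closed term $t_0$ given for that sentence by Proposition 2.6. Let $C$ be the set of named elements of $\mathfrak A$. Let $k\ge2$ bound the arities in $\tau$, the arities of the subterms of $t_0$, and the number of variables of each query in $t_0$.

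### 4.1 Proof outline

The argument has three steps.

1. From $\mathfrak A$ we build a symmetric $\mu$-algebra $\mathbb B$, whose points are small configurations of elements (Proposition 4.3).
2. From each tree $U=U(M,s)$ we build a standard structure $\mathfrak A_U$, together with a map $S\mapsto S^U$ from $\mathcal D$ to relations on it. This map eventually preserves each first-order operation in $t_0$ (Lemmas 4.5 and 4.6).
3. By reflection, the true fixpoints in $\mathfrak A_U$ eventually come from $\mathcal D$ (Lemma 4.7). It follows that the map preserves fixpoints too (Lemma 4.8).

### 4.2 The algebra of bags

**Definition 4.2.** A *shape* $\Delta$ has a vertex set $C\sqcup\{1,\dots,m\}$, with $m\le k$, and a family of sets of vertices called *faces*. This family contains $\emptyset$ and all singletons, is closed under subsets, and contains $F\cup C$ whenever it contains $F$. A shape is a *simplex* if its whole vertex set is a face. For μGF we allow only simplices.

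A *bag* of shape $\Delta$ is a map $h$ from the vertices to $\mathfrak A$ that is the identity on $C$ and sends each face injectively onto a guarded set. Bags of different shapes are regarded as different.

An *action* is a triple $a=(\Delta,\rho,\Delta')$, where $\rho$ is a bijection from a face of $\Delta$ containing $C$ onto a face of $\Delta'$, and $\rho$ is the identity on $C$. We put $\bar a=(\Delta',\rho^{-1},\Delta)$. There is an $a$-edge from $h$ to $h'$ if these bags have shapes $\Delta$ and $\Delta'$, and $h=h'\circ\rho$ on $\mathrm{dom}\,\rho$.

There are finitely many shapes and actions. A *face tuple* $f$ is a tuple of vertices lying in one face of a specified shape. For $S\in\mathcal D$ of the same arity, put
$$[S,f]=\{h : h\text{ has the shape of }f,\text{ and }h(f)\in S\}.$$
Write $[\Delta]$ for the set of all bags of shape $\Delta$, which is the special case $S=G_0$. Let $\mathbb B$ be the Boolean algebra of sets of bags generated by the sets $[S,f]$. For $Z\in\mathbb B$, let $\langle a\rangle Z$ be the set of bags with an $a$-edge into $Z$.

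**Proposition 4.3.** *$\mathbb B$ is a non-trivial symmetric $\mu$-algebra.*

This requires proof, because the vertices of a bag need not form a guarded set, whereas $L$ has fixpoints only on guarded tuples.

### 4.3 Model construction

We apply Section 3.2 to $\mathbb B$. Write $U$ for $U(M,s)$, and $u\Vdash Z$ if the node $u$ is labelled $p_Z$. Each instance of the following principles is secured by finitely many formulas of $\Lambda$.

- **(E1)** An inclusion between Boolean combinations of members of $\mathbb B$ that holds for bags eventually holds for nodes.
- **(E2)** If $Z\subseteq\bigcup_{j\le m}\langle a_j\rangle Z_j$, then eventually every node $u\Vdash Z$ has, for some $j$, an $a_j$-edge to a node $v\Vdash Z_j$.
- **(E3)** If no $a$-edge between bags leads from $Z$ to $Z'$, then eventually no $a$-edge of $U$ does.

For (E3), use both $p_Z\to[a]\neg p_{Z'}$ and $p_{Z'}\to[\bar a]\neg p_Z$. In particular, we may assume that each node has exactly one shape, and that $(\Delta,\rho,\Delta')$-edges lead from shape $\Delta$ to shape $\Delta'$.

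**Definition 4.4.** The universe of $\mathfrak A_U$ consists of the pairs $(u,i)$, where $i$ is a vertex of the shape of $u$. We identify $(u,i)$ with $(v,\rho(i))$ along each $(\Delta,\rho,\Delta')$-edge from $u$ to $v$. Write $u(i)$ for the resulting element, which is said to *occur* at $u$. For $S\in\mathcal D$, put
$$S^U=\{u(f):u\Vdash[S,f]\}.$$
A symbol $R\in\tau$ is interpreted by $(R^{\mathfrak A})^U$. A constant $c$ is interpreted by $u(c^{\mathfrak A})$, which does not depend on $u$.

Since $U$ is a tree and every $\rho$ is injective, each map $i\mapsto u(i)$ is injective. Moreover, an element occurring at two nodes is *shared* across every edge on the path between them: it is represented there by a vertex in $\mathrm{dom}\,\rho$.

Call a face tuple *reduced* if its shape is a simplex with vertices $C\sqcup\{1,\dots,m\}$, and $1,\dots,m$ all occur in it, with their first occurrences in this order.

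**Lemma 4.5.** *For given $S,S'\in\mathcal D_n$, the following hold eventually.*

1. *For every node $u$ and every face tuple $f$ of its shape, $u(f)\in S^U$ iff $u\Vdash[S,f]$.*
2. *If $n\le k$ and $S\neq\emptyset$, then $S^U\ne\emptyset$. In particular, $\mathfrak A_U$ is non-empty.*
3. *The guarded tuples of $\mathfrak A_U$ are exactly the tuples $u(f)$ with $f$ a face tuple. Each of them has such a representation with $f$ reduced.*
4. *The map $(\cdot)^U$ preserves the basic relations and the Boolean combinations of $S$ and $S'$.*

**Lemma 4.6.** *For every query $q$ in $t_0$ and all $\bar S$ in $\mathcal D$, eventually $q(\bar S)^U=q(\bar S^U)$.*

### 4.4 The truth lemma

We write $t^{\mathfrak A}$ for evaluation in $\mathcal D$, and $t^{\mathfrak A_U}$ for standard evaluation in $\mathfrak A_U$. The next lemma is where the reflection theorem is used.

**Lemma 4.7.** *For every subterm $t$ of $t_0$ and all $\bar S$ in $\mathcal D$, there is $T\in\mathcal D$ such that eventually $t^{\mathfrak A_U}(\bar S^U)=T^U$.*

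**Lemma 4.8** (Truth Lemma). *For every subterm $t$ of $t_0$ and all $\bar S$ in $\mathcal D$, eventually*
$$t^{\mathfrak A}(\bar S)^U=t^{\mathfrak A_U}(\bar S^U).$$

**Proof.** We use induction on $t$, for all $\bar S$ at once. Variables are trivial. Basic relations and Boolean operations are covered by Lemma 4.5, and queries by Lemma 4.6.

Let $t=\mu X.t'$, and suppress the parameters $\bar S$. Let $P\in\mathcal D$ be the value of $t$ in $\mathfrak A$, and let $P_U$ be its standard value in $\mathfrak A_U$. By the induction hypothesis at $X:=P$, eventually
$$t'^{\,\mathfrak A_U}(P^U)=t'^{\,\mathfrak A}(P)^U\subseteq P^U.$$
Thus eventually $P_U\subseteq P^U$.

For the converse, Lemma 4.7 gives $T\in\mathcal D$ such that eventually $P_U=T^U$. By the induction hypothesis at $X:=T$, eventually
$$\big(t'^{\,\mathfrak A}(T)\setminus T\big)^U=t'^{\,\mathfrak A_U}(P_U)\setminus P_U=\emptyset.$$
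By Lemma 4.5(2) and Theorem 3.6(1), this forces $t'^{\,\mathfrak A}(T)\subseteq T$. Park induction in $\mathfrak A$ now gives $P\subseteq T$. Hence eventually $P^U\subseteq T^U=P_U$. ∎

**Proof of Theorem 4.1.** The term $t_0$ is true in $\mathfrak A$. By Lemma 4.8, it is eventually true in $\mathfrak A_U$. By Theorem 3.6(1), some $\mathfrak A_U$ is a standard model of our sentence. ∎

### 4.5 The clique-guarded case

A finite set is *clique-guarded* if all its two-element subsets are guarded [14]. In the clique-guarded versions of μGF and GNFP, relation variables and fixpoints range over clique-guarded relations. The formula $\mathrm{gd}(\bar x)$ is replaced by $\bigwedge_{i<j}\mathrm{gd}(x_i,x_j)$, and this formula may also be used as a guard.

**Theorem 4.9.** *Theorem 4.1 holds for the clique-guarded versions of μGF and GNFP.*

## 5. Conclusion

Every sentence of these logics that holds in a Henkin model holds in a standard model. For the guarded fragments, therefore, no principle stronger than Park induction is needed.

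Our argument says nothing about validity over finite structures, which is also decidable [3, 4] but needs further axioms. We also leave open whether completeness extends to fixpoints with unguarded parameters [5], and whether derivations of elementary size always exist.

# Appendix

## A. Proofs for Section 2

We first record two closure properties. The set $G_n$ is defined by a finite disjunction of formulas $\exists\bar w(\alpha(\bar w)\wedge\bar x=\bar e)$. Here $\alpha$ is $R(\bar w)$ or $w=w$, and $\bar e$ consists of constants and variables from $\bar w$.

- In GNFP, $\mathrm{gd}(\bar x)\wedge\neg\chi(\bar x)$ is equivalent to the disjunction of the formulas $\exists\bar w(\alpha\wedge\neg\chi(\bar e)\wedge\bar x=\bar e)$.
- In μGF, $\exists\bar y(\mathrm{gd}(\bar z)\wedge\chi(\bar z))$ is equivalent to the disjunction of the formulas $\exists\bar y\bar w(\alpha\wedge\chi(\bar e)\wedge\bar z=\bar e)$. Eliminate by substitution each quantified variable that is equated with another variable or a constant. What remains is a guarded quantification, conjoined with equalities between free variables and constants.

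These equivalences are first-order, and they preserve the polarity of relation variables. They also provide the $L$-formula $\mathrm{gd}$ and the sentence $\varepsilon$ of Remark 2.4.

**Proof of Proposition 2.6.** *Formulas act on $\mathcal D$.* Let $\chi$ have free relation variables $\bar X$, and substitute for them formulas defining $\bar S$ and $\bar S'$. Suppose that $S_i\subseteq S_i'$ whenever $X_i$ has a positive occurrence, and $S_i\supseteq S'_i$ whenever it has a negative one. We show by induction that $\chi[\bar S]$ implies $\chi[\bar S']$.

Only fixpoints need an argument. Let $P$ and $P'$ result from $\mu X\bar x.\psi$ by the two substitutions. By induction, $\psi[P',\bar S]$ implies $\psi[P',\bar S']$, which on guarded tuples implies $P'$ by (Fix). So $P\subseteq P'$ by (Ind).

In particular, the value of a formula depends only on the relations substituted, and not on their definitions. Taking $\theta=\mathrm{gd}$ in (Ind) shows that $P$ is a guarded relation. The axioms then say that $P$ is the least pre-fixpoint in $\mathcal D_n$.

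*From terms to formulas.* By the closure properties above, complements and allowed queries are expressible in $L$, with polarities preserved. The other term operations are directly expressible. By induction, every term defines the same operation on $\mathcal D$ as some formula restricted to guarded tuples. So terms can be evaluated in $\mathcal D$.

*From formulas to terms.* For each formula, and each list containing its free individual variables, we construct a term for the guarded tuples that satisfy it.

For an atom, intersect its relation with the conditions imposed by its constants, and apply a one-conjunct query. A fixpoint formula is treated in the same way, starting from $\mu X.t$, where $t$ is the term for its body. Boolean connectives are immediate.

In μGF, the formula $\alpha\wedge\varphi$ holds only of guarded tuples, so $\exists\bar y(\alpha\wedge\varphi)$ is obtained by a one-conjunct query.

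In GNFP, a formula is a positive existential combination of atoms, fixpoint formulas and formulas $\alpha\wedge\neg\varphi$. Each of these holds only of guarded tuples, and has a term by induction. The combination is equivalent to a disjunction of queries.

This translation uses only first-order equivalences and the description of $\mu$ as a least pre-fixpoint. It is therefore correct in both semantics. ∎

We also use Bekić's lemma, whose proof is purely order-theoretic. A finite system of terms $t_i(\bar Y,\bar X)$, positive in all variables, has a simultaneous least pre-fixpoint in $\mathcal D$ for the variables $\bar Y$. It is obtained by solving for one variable at a time, so it is given by terms positive in $\bar X$. By complementation, the same holds for greatest post-fixpoints.

## B. Proofs for Section 4

**Proof of Proposition 4.3.** The identity on $C$ is a bag, so $\mathbb B$ is non-trivial. The $\bar a$-edges are the converses of the $a$-edges, which gives symmetry. It remains to evaluate all formulas in $\mathbb B$.

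A *description* is a lattice polynomial in the sets $[\Delta]$ and in expressions $[Y,f]$, where $Y$ is a relation variable. The complement of $[S,f]$ is the union of $[G_n\setminus S,f]$ and the sets $[\Delta]$ for the other shapes. Hence every member of $\mathbb B$ is a value of a description. Likewise, the complement of a description is a description in the complements of its variables.

Call a monotone map $V:\mathbb B^m\to\mathcal D_n$ *definable* if its composite with any $m$ descriptions is given by a term positive in all its variables.

*Modalities.* For $a=(\Delta,\rho,\Delta')$, let $f_a$ enumerate $\mathrm{dom}\,\rho$, and put
$$E_a(Z)=\{h'(\rho(f_a)) : h'\in Z\cap[\Delta']\}.$$
Then $\langle a\rangle Z=[E_a(Z),f_a]$.

We claim that $E_a$ is definable. Put a description of $Z\cap[\Delta']$ in disjunctive normal form. For a disjunct $\bigcap_j[Y_j,f_j]$, form a query with one variable per vertex of $\Delta'$, leaving free those in $\rho(f_a)$. Its conjuncts are the $Y_j(f_j)$, together with one conjunct for each face containing $C$. That conjunct says that the face is sent injectively onto a guarded set, with $C$ fixed.

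If $\Delta'$ is a simplex, all these conjuncts can be merged by intersection into one relation on all the vertices. So the query is allowed in μGF as well. This proves the claim.

It follows that $Z\mapsto G_n\setminus E_a(\neg Z)$ is also definable, where $n$ is the length of $f_a$. This map gives $[a]Z$ on bags of shape $\Delta$, and all other bags lie in $[a]Z$.

*Formulas.* We may work in negation normal form and treat negated letters as new letters. We show by induction that every formula has a value, of the form
$$\beta\big(\bar Z,[V_1(\bar Z),f_1],\dots,[V_r(\bar Z),f_r]\big).$$
Here $\bar Z$ are the values of its letters, the $V_i$ are definable, and $\beta$ is a lattice polynomial that may use the sets $[\Delta]$ as constants.

Letters and lattice operations are immediate. Modalities follow from the claim above, since positive terms compose.

For $\mu Z.\xi$, write $\xi(Z)=\beta(Z,[\bar V(Z),\bar f])$, suppressing the other letters $\bar Z$. Put $D(\bar Y)=\beta(\emptyset,[\bar Y,\bar f])$. As $\beta$ acts pointwise and monotonically, $D(\bar Y)$ is the least $Z$ with $\beta(Z,[\bar Y,\bar f])\subseteq Z$.

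When $\bar Z$ is given by descriptions, so is $D(\bar Y)$. By Bekić's lemma, the map $\bar Y\mapsto\bar V(D(\bar Y))$ therefore has a least pre-fixpoint $\bar Y^*$ in $\mathcal D$, and $\bar Y^*$ is a definable function of $\bar Z$. Put $Z^*=D(\bar Y^*)$, which has the required form. It is a pre-fixpoint, because
$$\xi(Z^*)\subseteq\beta(Z^*,[\bar Y^*,\bar f])\subseteq Z^*.$$

Suppose that $\xi(Z)\subseteq Z$, and put $\bar Y=\bar V(Z)$. Then $D(\bar Y)\subseteq Z$, so $\bar V(D(\bar Y))\subseteq\bar Y$. Hence $\bar Y^*\subseteq\bar Y$, and $Z^*\subseteq D(\bar Y)\subseteq Z$. Thus $Z^*$ is the least pre-fixpoint. The case of $\nu$ is dual. ∎

**Proof of Lemma 4.5.** (1) If $f$ lies in $\mathrm{dom}\,\rho$, then no $(\Delta,\rho,\Delta')$-edge between bags leads from $[S,f]$ to the complement of $[S,\rho(f)]$. By (E3), eventually the same is true in $U$.

Now suppose that $u(f)=v(f')$ and $v\Vdash[S,f']$. The entries of this tuple are shared across every edge between $v$ and $u$. So the label propagates along the path, and $u\Vdash[S,f]$. The converse holds by definition.

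(2) The entries of a tuple in $S$, together with $C$, are the image of a bag of simplex shape. Every bag has an edge to this bag, by an action with $\mathrm{dom}\,\rho=C$. So every bag lies in one of finitely many sets $\langle a\rangle[S,f]$, and (E2) applies. For non-emptiness of $\mathfrak A_U$, take $S=G_1$.

(3) Every fact and every single element of $\mathfrak A_U$ lies in the image of a face, and faces remain faces when $C$ is added. Hence every guarded tuple has the form $u(f)$.

Conversely, let $F\supseteq C$ be a face of $\Delta$ with at least two vertices outside $C$; the other faces give guarded sets trivially. For every bag $h$ of shape $\Delta$, the set $h(F\setminus C)$ lies in a fact. So $h$ has an edge, with $\mathrm{dom}\,\rho=F$, to a simplex bag in some $[R,f']$, where $f'$ lists all vertices outside $C$. By (E2), the same eventually holds for nodes. Thus $u(F)$ is guarded.

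Finally, given $f$, there is an action to a simplex whose domain consists of $C$ and the entries of $f$, and for which $\rho(f)$ is reduced. Every bag of the shape of $f$ has an edge for this action. Apply (E2) once more.

(4) For Boolean operations, use (1), (3) and (E1). The $\tau$-relations are preserved by definition. Bags are injective on faces, so for a face tuple $(i,j)$ of $\Delta$, the set $[=,(i,j)]$ is $[\Delta]$ if $i=j$, and is empty otherwise. Similarly, $[\{c\},i]$ is $[\Delta]$ if $i=c^{\mathfrak A}$, and is empty otherwise. Now apply (E1). ∎

**Proof of Lemma 4.6.** Let $q(\bar x)=\exists\bar y\bigwedge_{j\le m}Y_j(\bar z_j)$. We may assume that every variable of $\bar y$ occurs in a conjunct.

*Inclusion from left to right.* Suppose that $h(f)\in q(\bar S)$, and choose a witnessing assignment in $\mathfrak A$. Let $B$ consist of $C$ and the values of the variables that occur in conjuncts. Enumerate $B$ by a bag $h'$ whose faces correspond to the guarded subsets of $B$. If $m\le1$, then $B$ is guarded, so this shape is allowed in μGF too.

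The set $C$, together with the values of those $x_i$ that occur in conjuncts, is the image of a face of $h$ and of a face of $h'$. This gives an edge from $h$ to $h'$. Consequently, $[q(\bar S),f]$ is contained in a finite union of sets
$$\langle a\rangle\bigcap_j[S_j,\gamma(\bar z_j)].$$
Here $\gamma$ sends the variables occurring in conjuncts to vertices, with $\gamma(x_i)=\rho(f_i)$ for each such $x_i$.

By (E2), eventually every node $u\Vdash[q(\bar S),f]$ has a neighbour $v$ at which one of these intersections holds. The assignment $v\circ\gamma$ then witnesses $u(f)\in q(\bar S^U)$.

*Inclusion from right to left.* For $J\subseteq\{1,\dots,m\}$ and a list $\bar w$ of distinct variables of $q$, consider the query with the conjuncts in $J$ and free variables $\bar w$. It is an allowed query. Let $Q_{J,\bar w}\in\mathcal D$ be its value at $\bar S$.

There are finitely many of these relations. So eventually Lemma 4.5 holds for all of them and for the $S_j$. By (E1), we may also assume that every true inclusion between Boolean combinations of the sets $[Q_{J,\bar w},f]$, $[S_j,f]$ and $[\Delta]$ holds for nodes.

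**Claim.** *Let $g$ be an assignment in $\mathfrak A_U$ and $K$ a finite connected set of nodes. Suppose that for each $j\in J$ we have $g(\bar z_j)=u_j(f_j)\in S_j^U$, with $u_j\in K$ and $f_j$ a face tuple. If $g(\bar w)=u(f)$, with $u\in K$ and $f$ a face tuple, then $g(\bar w)\in Q_{J,\bar w}^U$.*

We use induction on $|K|$. Let $K_1,\dots,K_r$ be the components of $K\setminus\{u\}$, and let $v_\ell\in K_\ell$ be the neighbour of $u$. Put $J_0=\{j\in J:u_j=u\}$ and $J_\ell=\{j\in J:u_j\in K_\ell\}$.

Let $\bar w_\ell$ list those variables of the conjuncts in $J_\ell$ whose $g$-values occur at $u$. These values are shared across the edge between $u$ and $v_\ell$, so they are represented by face tuples at both nodes. Write $g(\bar w_\ell)=u(f^\ell)$. By the induction hypothesis for $K_\ell$ and Lemma 4.5(1),
$$u\Vdash[Q_{J_\ell,\bar w_\ell},f^\ell]\quad(1\le\ell\le r),\qquad u\Vdash[S_j,f_j]\quad(j\in J_0).$$

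A variable whose $g$-value does not occur at $u$ belongs neither to $\bar w$ nor to a conjunct in $J_0$. It also appears in the conjuncts of at most one $J_\ell$, since a value occurring in two components occurs at $u$.

Take any bag $h$ that has the shape of $u$ and lies in all the displayed sets. Give each variable with $g$-value $u(i)$ the value $h(i)$. For the remaining variables of $J_\ell$, use witnesses for $h(f^\ell)\in Q_{J_\ell,\bar w_\ell}$. By the previous paragraph these choices do not conflict, and they satisfy all conjuncts in $J$. Thus $h\in[Q_{J,\bar w},f]$.

This inclusion between sets of bags also holds for nodes. So $u\Vdash[Q_{J,\bar w},f]$, which proves the claim.

Finally, a witness for a tuple in $q(\bar S^U)$ involves only finitely many nodes. Apply the claim with all conjuncts and $\bar w=\bar x$, using Lemma 4.5(3). ∎

**Proof of Lemma 4.7.** Let $t$ have arity $n\le k$. An element of $\mathfrak A_U$ is represented by a node and one of finitely many vertices. The identification of representatives is a transitive closure, so it is MSO-definable in $U$.

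By Lemma 4.5(3), a guarded relation is eventually represented by finitely many sets of nodes, one for each face tuple of its arity. Quantification over these sets expresses least fixpoints. The $\tau$-relations and the relations $\bar S^U$ are given by finitely many letters.

Hence, for each reduced face tuple $f$ of length $n$, there is an MSO formula $\Phi_f(v)$, independent of $U$, which eventually says: $v$ has the shape of $f$, and $v(f)\in t^{\mathfrak A_U}(\bar S^U)$. By Theorem 3.6(2), there is $Z_f\in\mathbb B$ such that eventually $\Phi_f$ defines the nodes labelled by $Z_f$. After intersecting, we may assume that all bags in $Z_f$ have the shape of $f$.

Put
$$T=\bigcup_f\{h(f):h\in Z_f\}.$$
This relation lies in $\mathcal D$. Indeed, for the identity action $a$ on the simplex of $f$, the relation $E_a(Z_f)$ lies in $\mathcal D$. The set $\{h(f):h\in Z_f\}$ arises from it by permuting, repeating and projecting coordinates.

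Every guarded $n$-tuple of $\mathfrak A$ equals $h(f)$ for a unique reduced $f$ and a unique bag $h$ of its shape. Therefore $[T,f]=Z_f$ for each reduced $f$. Eventually, for all nodes $u$ of the shape of $f$,
$$u(f)\in T^U\iff u\Vdash Z_f\iff u(f)\in t^{\mathfrak A_U}(\bar S^U).$$
By Lemma 4.5(3), this accounts for all guarded $n$-tuples of $\mathfrak A_U$. ∎

**Proof of Theorem 4.9.** Read "clique-guarded" for "guarded" throughout. The two closure properties of Appendix A are now immediate, since the new formula $\mathrm{gd}$ is itself a guard.

Require of a shape that a set of vertices be a face whenever all its two-element subsets are. Simplices satisfy this condition, as does the shape chosen in the proof of Lemma 4.6. Only the first assertion of Lemma 4.5(3) needs a new argument.

Apply the earlier argument to faces consisting of $C$ and two further vertices. It shows that any two elements in the image of a face form a guarded set in the original sense. So images of faces are clique-guarded.

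Conversely, let $B$ be a clique-guarded subset of $\mathfrak A_U$. Any two of its elements lie in the image of a face of some node. The nodes at which a given element occurs form a subtree. By the Helly property of subtrees, all elements of $B$ occur at a single node $u$.

A pair from $B$ lies in the image of a face of $u$, or of a face of another node. In the second case it is shared across an edge at $u$, so it again lies in the image of a face of $u$. By the new condition on shapes, $B$ is the image of a face of $u$. ∎
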